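# The Query Complexity of Shapley Interactions and All Other Linear Explanations

Claude

*Autonomous unpublished manuscript*

## Abstract

The Shapley value, the Shapley-Taylor index and many other attribution methods are linear functions of a model's scores on $2^n$ ablated inputs. In practice they are estimated from a small number of these scores. We determine how many are needed.

For *every* linear explanation of a bounded black-box model, and every budget, we give a formula for the least error that an adaptive randomized algorithm can guarantee. In the Euclidean norm it is exact up to absolute constant factors in the error and the budget. In the maximum norm it is exact up to a further logarithmic factor in the budget. Non-adaptive importance sampling attains it.

For interaction indices we obtain explicit rates with no logarithmic gap. In high dimension, estimating all Shapley-Taylor interactions of the top order $k$ to within $\varepsilon$ takes $\Theta(\varepsilon^{-2}\log n)$ evaluations for $k=1$, $\Theta(\varepsilon^{-2}\log^2(1/\varepsilon)\log n)$ for $k=2$, and $\Theta(\varepsilon^{-k}\log n)$ for $k\ge3$. Including the lower orders raises the cost to $\Theta(n^{k-1})$ when $k\ge 2$. A complete Faith-Shap explanation of any fixed order costs only $\Theta(\varepsilon^{-2}\log n)$.

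## 1 Introduction

### 1.1 Motivation

Dhamdhere, Sundararajan and Agarwal [4] asked for the best $k$th order explanation of a prediction, and answered with the Shapley-Taylor index. Their formula has exponentially many terms. To apply it to text models they first selected a few features with large attributions, and then computed interactions among those alone.

Every later index has met the same obstacle. Each term of the formula is an evaluation of the model, and evaluations are expensive. Many estimators now exist, but their analyses do not say whether a cleverer one could do far better. It might fit a surrogate, or choose each evaluation in the light of the earlier ones. Nor do the analyses say whether some indices are inherently cheaper than others.

This paper answers both questions for bounded models. The main theorem uses no property of the explanation other than linearity, so it applies equally to linear indices that have yet to be proposed.

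### 1.2 More Related Work

#### 1.2.1 Estimating Shapley Values and Interactions

For Shapley values, a line of work [3, 17, 21, 28] led to the bound $O(n/\varepsilon^2)$ on the number of evaluations for Euclidean error $\varepsilon$; see Li, Yu and Low [18]. In the maximum norm, Wang and Jia [26] estimate Banzhaf values with $O(\varepsilon^{-2}\log n)$ evaluations, and a similar bound for Shapley values is implicit in [17]. Our upper bounds for $k=1$ are therefore not new. The lower bounds in [2, 26] do not grow with $n$.

SHAP-IQ [6] and SVARM-IQ [15] reuse each evaluation for all interactions, as we do. Thies et al. [23] show that this approach, with uniformly sampled coalition sizes, has variance $O(n^{k-1}/m)$ per Shapley interaction of order $k\ge2$ after $m$ evaluations. They recommend it for large games only when $m\gg n^{k-1}$. SPEX [14] uses far fewer evaluations, under a sparsity assumption on the model. Uribarri and Matakos [25] prove lower bounds for *exact* computation on models of low interaction order; these do not apply to approximation.

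#### 1.2.2 Randomized Approximation of Linear Maps

Estimating one linear functional of a bounded function is a classical problem [13, 19]; see [1] for the exact theory of unbiased estimation. For vector-valued maps, Heinrich [12] treats mean computation and shows that adaptivity can give polynomial savings on some classes of inputs. We know of no earlier characterization for an arbitrary linear map on bounded functions.

Our proofs adapt several known ideas. The general lower bound uses a Gaussian prior, as in [11], and the integration by parts behind the van Trees inequality [7]. Combining importance sampling with spectral truncation comes from [16, 27]. Passing from averages to every coordinate by the minimax theorem follows the pattern of [20].

### 1.3 Model

As in [4], $N$ is a set of $n$ features and $F(U)$ is the model's score when the features outside $U\subseteq N$ are ablated. We scale so that $F:2^N\to[-1,1]$, and assume nothing else. For disjoint $S,T$ the discrete derivative is
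$$\delta_SF(T)=\sum_{V\subseteq S}(-1)^{|S|-|V|}F(T\cup V).$$

A **linear explanation** is a map
$$AF=\sum_{U\subseteq N}F(U)\,a_U\in\mathbb R^d ,$$
given by known *columns* $a_U\in\mathbb R^d$. Its $d$ coordinates, which we call *rows*, are the attributions to be reported.

An $m$-query algorithm evaluates $F$ on at most $m$ sets. It may be randomized and adaptive, and its computation is unrestricted. Given a norm on $\mathbb R^d$, the algorithm *has error* $\varepsilon$ if, for every $F$, its output $\hat I$ satisfies $\|\hat I-AF\|\le\varepsilon$ with probability at least $2/3$. We write $\operatorname{err}(m)$ for the infimum of the errors of $m$-query algorithms. The **cost** of accuracy $\varepsilon$ is the least $m$ for which error $\varepsilon$ is attainable.

Logarithms are natural. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on the order $k$ and, where it appears, the exponent $B$.

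### 1.4 Our Results

- We define the *sampling width* of a linear explanation (Section 2).
- We prove that it determines $\operatorname{err}(m)$ for every explanation and every budget (Theorem 1). In the Euclidean norm, adaptivity and nonlinear estimation can therefore improve the budget and the error by constant factors only. In the maximum norm, a factor $\log(2d)$ in the budget separates our general bounds.
- We give explicit formulas for all indices that average discrete derivatives (Theorem 2). In the maximum norm the formula is tight, logarithm included, for budgets up to $n^{0.9}$.
- We compare the costs of the standard indices (Section 4). The bound $O(n/\varepsilon^2)$ for Shapley values is optimal. All $\binom nk$ interactions of order $k$ can be estimated from $O(\log n)$ evaluations at any fixed accuracy, with no sparsity assumption. Complete Shapley-Taylor and Faith-Shap explanations differ exponentially in cost.
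- We replace the feature selection heuristic of [4] by a provably correct one that runs in time nearly linear in $n$ (Section 5).

## 2 The Sampling Width

### 2.1 Importance Sampling

The simplest estimator draws $U$ with probability proportional to $\|a_U\|_2$ and averages the reweighted vectors $F(U)a_U$. After $r$ draws its root mean square error is at most $r^{-1/2}\sum_U\|a_U\|_2$.

This can be wasteful in two ways. The longest columns should be evaluated outright instead of being sampled. Also, $r$ evaluations cannot resolve many more than $r$ directions, so estimating the remaining directions only adds noise. The next definition corrects for both effects, and Theorem 1 shows that nothing else matters in the Euclidean norm.

### 2.2 Definition of the Sampling Width

For a finite family $b=(b_U)$ of nonnegative numbers, let $\operatorname{tail}_r(b)$ be the sum that remains after the $r$ largest are deleted. Then
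$$\operatorname{tail}_r(b)=\max_{\beta\ge0}\Big(\sum_U\min(b_U,\beta)-r\beta\Big). \tag{1}$$
Indeed, each $\beta$ gives at most the left side. Equality holds when $\beta$ is the $r$th largest entry, or at $\beta=0$ if there are fewer than $r$ entries.

An **$r$-view** is a linear map $M:\mathbb R^d\to\mathbb R^{20r}$ with $\|Mz\|_2\le\|z\|$ for all $z$. The **sampling width** of $A$ is
$$\Gamma(r)=\frac1{\sqrt r}\,\max_{M\text{ an }r\text{-view}}\ \operatorname{tail}_r\big((\|Ma_U\|_2)_{U\subseteq N}\big).$$
For the Euclidean norm and $20r\ge d$, the best view is an isometry, so $\Gamma(r)=r^{-1/2}\operatorname{tail}_r((\|a_U\|_2)_U)$.

Both upper bounds use $\Gamma$ through one consequence of (1). If $\gamma>\Gamma(r)/\sqrt r$, then every $r$-view satisfies
$$\sum_U\min\big(1,\|Ma_U\|_2/\gamma\big)\le2r. \tag{2}$$

**Remark.** Suppose a surrogate $F_0$ is known and we are promised that $|F-F_0|\le\tau$. Estimating $AF$ is then the same problem as estimating $A(F-F_0)/\tau$, with errors scaled by $\tau$. So all our bounds hold, multiplied by $\tau$, in the neighborhood of every model.

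## 3 Characterization of the Query Complexity

**Theorem 1.** *For every linear explanation and all integers $m,r\ge1$:*

*(a) In every norm, $\operatorname{err}(m)\ge\Gamma(2m)/110$.*

*(b) In the Euclidean norm, $\operatorname{err}(10r)\le115\,\Gamma(r)$.*

*(c) In the maximum norm, $\operatorname{err}(\lceil Cr\log(2d)\rceil)\le54\,\Gamma(r)$, where $C$ is an absolute constant.*

*The algorithms in (b) and (c) are non-adaptive, and the one in (b) is linear in $F$.*

*Proof.* The three parts follow from Propositions 1–3. For (b) and (c), let $\gamma$ decrease to $\Gamma(r)/\sqrt r$.

**Proposition 1.** *If an $m$-query algorithm has error $\varepsilon>0$, then $\varepsilon\ge\Gamma(2m)/110$.*

*Proof.* We may assume that $m<2^n$ and that the algorithm makes exactly $m$ distinct queries. Fix a $2m$-view $M$. Write $Ma_U=b_Uu_U$, where $b_U\ge0$ and $u_U\in\mathbb R^{40m}$ is a unit vector.

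*A random model.* Let $\theta\in\mathbb R^{40m}$ and $g_U\in\mathbb R$ be independent standard Gaussians. Put
$$G_U=\langle\theta,u_U\rangle+g_U,\qquad F(U)=\phi(G_U),\qquad \phi(y)=\max(-1,\min(1,y/4)).$$
By averaging, we can fix the algorithm's coins so that it succeeds with probability at least $2/3$ on this random $F$. Let $\mathcal Q$ be its set of queries, and define
$$Z=M(AF-\hat I),\qquad s=\theta-\sum_{U\in\mathcal Q}g_Uu_U .$$
The event $\mathcal E=\{\|Z\|_2\le\varepsilon\}$ has probability at least $2/3$. Given $\theta$ and the noise at the earlier queries, the next query is determined and its noise is a fresh standard Gaussian. The summands of $s$ are thus martingale differences, and $\mathbb E\|s\|_2^2=41m$.

*Integration by parts.* Let $\psi(z)=z/\sqrt{\varepsilon^2+\|z\|_2^2}$. Then $\|\psi\|_2\le1$, and the Jacobian of $\psi$ satisfies
$$D\psi(z)\succeq\varepsilon^2(\varepsilon^2+\|z\|_2^2)^{-3/2}\,\mathrm{Id}.$$
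So $D\psi$ is positive semidefinite everywhere, and $D\psi(Z)\succeq\mathrm{Id}/(3\varepsilon)$ on $\mathcal E$.

Fix a family $\mathcal Q_0$ of $m$ sets. Change to the coordinates $\theta$, $(G_U)_{U\in\mathcal Q_0}$, $(g_U)_{U\notin\mathcal Q_0}$. The joint density is proportional to
$$\exp\Big(-\tfrac12\|\theta\|_2^2-\tfrac12\sum_{U\in\mathcal Q_0}(G_U-\langle\theta,u_U\rangle)^2-\tfrac12\sum_{U\notin\mathcal Q_0}g_U^2\Big).$$
The event $\{\mathcal Q=\mathcal Q_0\}$, and the output on that event, depend only on $(G_U)_{U\in\mathcal Q_0}$. On this event the gradient of the log density in $\theta$ is $-s$. Moreover $Z$ is Lipschitz in $\theta$, with Jacobian $\sum_{U\notin\mathcal Q_0}\phi'(G_U)\,b_U\,u_Uu_U^\top$ almost everywhere. Integrating by parts in $\theta$ and summing over $\mathcal Q_0$ gives
$$\mathbb E\langle\psi(Z),s\rangle=\mathbb E\sum_{U\notin\mathcal Q}\phi'(G_U)\,b_U\,u_U^\top D\psi(Z)\,u_U .$$

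*Comparing the two sides.* The left side is at most $\sqrt{41m}$. Every term on the right is nonnegative. Since $G_U$ has variance $2$, we have $\Pr(\mathcal E,\ |G_U|<4)\ge\frac23-\frac18>\frac12$. Hence, for every $\beta\ge0$,
$$\sqrt{41m}\ \ge\ \frac1{12\varepsilon}\,\mathbb E\Big[\mathbf 1_{\mathcal E}\sum_{U\notin\mathcal Q}\min(b_U,\beta)\,\mathbf 1_{|G_U|<4}\Big]\ \ge\ \frac1{12\varepsilon}\Big(\frac12\sum_U\min(b_U,\beta)-m\beta\Big).$$
By (1), $\varepsilon\ge\operatorname{tail}_{2m}(b)/(24\sqrt{41m})$. Maximize over $M$ and use $24\sqrt{41/2}<110$. ∎

**Proposition 2.** *In the Euclidean norm, if $\gamma>\Gamma(r)/\sqrt r$, then a non-adaptive linear algorithm with $10r$ queries has error $115\sqrt r\,\gamma$.*

*Proof.* Let $\mathcal P$ be the convex set of symmetric $d\times d$ matrices with $0\preceq P\preceq\mathrm{Id}$ and $\operatorname{tr}P\le r$.

*Step 1: from views to $\mathcal P$.* Fix $P\in\mathcal P$ and put $b_U=\|P^{1/2}a_U\|_2$. We claim that
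$$\sum_U\min\big(1,b_U/(10\gamma)\big)\le4r. \tag{3}$$
Let $G$ be a standard Gaussian $20r\times d$ matrix, and let $M=GP^{1/2}/\sqrt{20r}$. The Chevet–Gordon inequality [10, Proposition 10.1] gives
$$\mathbb E\|GP^{1/2}\|_{\rm op}\le\sqrt{20r}\,\|P^{1/2}\|_{\rm op}+\|P^{1/2}\|_{\rm Frob}.$$
So $\mathbb E\|M\|_{\rm op}<5/4$, and $\|M\|_{\rm op}\le5$ with probability at least $3/4$.

Each $\|Ma_U\|_2^2$ is distributed as $b_U^2\chi^2_{20r}/(20r)$. By Chebyshev's inequality, $\|Ma_U\|_2\ge b_U/2$ with probability at least $3/4$. For each $U$, the two events therefore hold together with probability at least $1/2$. When $\|M\|_{\rm op}\le5$, the map $M/5$ is an $r$-view. Applying (2) on that event and taking expectations proves (3).

*Step 2: one design for all of $\mathcal P$.* Let $\pi_0=\min(1,r2^{-n})$. Consider vectors $\pi$ with $\pi_0\le\pi_U\le1$ and $\sum_U\pi_U\le5r$, and set
$$\Sigma(\pi)=\sum_U(1/\pi_U-1)\,a_Ua_U^\top .$$
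For fixed $P$, the choice $\pi_U=\max\big(\pi_0,\min(1,b_U/(10\gamma))\big)$ is allowed by (3). It gives
$$\operatorname{tr}(P\Sigma(\pi))\le10\gamma\sum_{U:\,b_U<10\gamma}b_U\le400r\gamma^2 .$$
The trace is continuous, convex in $\pi$ and linear in $P$, and both domains are compact and convex. By the minimax theorem, a single $\pi$ satisfies this bound for all $P\in\mathcal P$.

*Step 3: the estimator.* Let $H=\{U:\pi_U\ge1/2\}$, and define
$$\sigma=\sum_{U\notin H}2\pi_U,\qquad \Sigma'=\sum_{U\notin H}\frac{a_Ua_U^\top}{2\pi_U}\preceq\Sigma(\pi),\qquad z=\sum_{U\notin H}F(U)a_U .$$
Query every set in $H$. Draw $\lceil\sigma\rceil$ further sets independently from outside $H$, with probabilities $2\pi_U/\sigma$. Since $|H|+\sigma\le10r$, this takes at most $10r$ queries. The average $X$ of $F(U)a_U\,\sigma/(2\pi_U)$ over these draws has mean $z$ and covariance at most $\Sigma'$. If $\sigma=0$, put $X=0$.

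Let $P$ be the projection onto the top $\min(r,d)$ eigenvectors of $\Sigma'$. Output
$$\hat I=\sum_{U\in H}F(U)a_U+PX .$$
The error is the sum of the orthogonal vectors $P(X-z)$ and $-(\mathrm{Id}-P)z$. The first has mean square at most $\operatorname{tr}(P\Sigma')\le400r\gamma^2$. The same trace bound shows that the eigenvalues of $\Sigma'$ on $\ker P$ are at most $400\gamma^2$. For a unit vector $y\in\ker P$, Cauchy–Schwarz then gives
$$\langle y,z\rangle^2\le\Big(\sum_{U\notin H}|\langle y,a_U\rangle|\Big)^2\le\sigma\,y^\top\Sigma'y\le4000r\gamma^2 .$$
The mean squared error is thus at most $4400r\gamma^2$. Markov's inequality finishes the proof, as $3\cdot4400<115^2$. ∎

**Proposition 3.** *In the maximum norm, if $\gamma>\Gamma(r)/\sqrt r$, then a non-adaptive algorithm with $O(r\log(2d))$ queries has error $54\sqrt r\,\gamma$.*

*Proof.* Put $\ell=20r$ and $\eta=\gamma\sqrt\ell$. For a list of rows $i_1,\dots,i_\ell$, with repetitions allowed, let $c_U=(\sum_ja_U(i_j)^2)^{1/2}$. The map $z\mapsto\ell^{-1/2}(z(i_j))_j$ is an $r$-view, so (2) gives
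$$\sum_U\min(1,c_U/\eta)\le\ell/10. \tag{4}$$

A *design* is a list of $\ell-1$ rows. Let $c'_U$ be its column norms, defined in the same way, and let $\pi_U=\min(1,2c'_U/\eta)$. Appending any row and using (4) shows that $\sum_U\pi_U\le4r$.

For a row $i$, call $U$ *covered* if $0<|a_U(i)|\le c'_U$, and *exposed* if $|a_U(i)|>c'_U$. The design is *good for $i$* if
$$\sum_{U\text{ exposed}}|a_U(i)|\le2\eta\qquad\text{and}\qquad\sum_{U\text{ covered}}a_U(i)^2(1/\pi_U-1)\le2\eta^2 .$$

**Claim.** *In any list of $\ell$ rows, at least $4/5$ of the positions $j$ are such that the design left by deleting $i_j$ is good for $i_j$.*

Call $U$ *large* if $c_U\ge\eta$, and *small* otherwise. By (4), at most $\ell/10$ columns are large, and the small ones satisfy $\sum c_U\le\ell\eta/10$.

A column is exposed at position $j$ exactly when $a_U(i_j)^2>c_U^2/2$, which happens for at most one $j$. So at most $\ell/10$ positions have a large exposed column. The small exposed entries total at most $\ell\eta/10$ over all positions, so their sum exceeds $2\eta$ at no more than $\ell/20$ positions.

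If $U$ is covered at position $j$, then $2c'_U\ge c_U$, so $\pi_U\ge\min(1,c_U/\eta)$. Large columns therefore add nothing to the second sum. Added over all positions, that sum is at most $\eta\sum_{\rm small}c_U\le\ell\eta^2/10$. It exceeds $2\eta^2$ at no more than $\ell/20$ positions. In all, at most $\ell/5$ positions fail, which proves the claim.

Now take any distribution on rows and draw $\ell$ rows independently from it. By the claim and exchangeability, the first $\ell-1$ form a good design for the last with probability at least $4/5$. The minimax theorem for finite games then gives a distribution on designs that is good for *each* row with probability at least $4/5$.

In one round, draw such a design and select each $U$ independently with probability $\pi_U$. If more than $100r$ sets are selected, which has probability at most $0.04$, output zero. Otherwise query them, and estimate row $i$ by the sum of $F(U)a_U(i)/\pi_U$ over the selected covered sets. For a good design this sum has bias at most $2\eta$ and variance at most $2\eta^2$.

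By Chebyshev's inequality, a round estimates any given row to within $12\eta$ with probability at least $0.8-0.04-0.02=0.74$. The coordinatewise median of $O(\log(2d))$ independent rounds does so for all rows at once with probability at least $2/3$. Finally, $12\eta<54\sqrt r\,\gamma$. ∎

This completes the proof of Theorem 1. ∎

Theorem 1 counts queries only, and for an arbitrary $A$ its designs may be slow to compute. For interaction indices they are explicit, as we show next.

### 3.1 Connection to Interaction Indices

A **probabilistic index** of order $k$ (a cardinal-probabilistic index in the sense of [5]) is given by a probability vector $(\omega_0,\dots,\omega_{n-k})$. It assigns to each $S$ with $|S|=k$ the value
$$I_S(F)=\mathbb E\,\delta_SF(T),$$
where $T$ has size $t$ with probability $\omega_t$ and is uniform among the subsets of $N\setminus S$ of that size. The Shapley and Banzhaf values, their interaction indices [9] and the top order of the Shapley-Taylor index all have this form. Put
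$$p_t=\frac{t+1}{n-k+2},\qquad v_t=\big(p_t(1-p_t)\big)^{k/2},$$
$$\Psi(\alpha)=\sum_t\omega_t\min\Big(1,\frac\alpha{v_t}\Big),\qquad W=\sum_t\frac{\omega_t}{v_t},\qquad W_B=\sum_{B<t<n-k-B}\frac{\omega_t}{v_t}.$$

**Theorem 2.** *Fix integers $B\ge k\ge1$ and let $n$ be sufficiently large. The following hold uniformly over all probabilistic indices of order $k$.*

*(a) In the maximum norm, for $\log n\le m\le n^{0.9}$,*
$$\operatorname{err}(m)\asymp\Psi\Big(\sqrt{\log n/m}\Big).$$

*(b) In the Euclidean norm, for $n^k\le m\le n^B$,*
$$W_B\sqrt{n^k/m}\ \lesssim\ \operatorname{err}(m)\ \lesssim\ W\sqrt{n^k/m}.$$

*Both upper bounds hold for every $m\ge1$. They also hold for signed weights, with $|\omega_t|$ in place of $\omega_t$ in $\Psi$ and $W$.*

The proof is in Appendix A.1. The factor $1/v_t$ has a simple meaning. A query of very small or very large size carries information about few interactions, so an index pays for the weight it puts on such contexts.

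## 4 Comparison of the Indices

### 4.1 A Majority of Crosses

The two examples used in [4] to compare indices are feature crosses and the majority function. Composing them gives a hard instance for every probabilistic index at once.

Choose $2kL$ distinct features $x_{j,i},y_{j,i}$, for $1\le j\le L$ and $1\le i\le k$. With $\operatorname{sign}(0)=0$, define
$$Y_j(U)=\prod_{i=1}^k\big(\mathbf 1[x_{j,i}\in U]-\mathbf 1[y_{j,i}\in U]\big),\qquad F(U)=\operatorname{sign}\Big(\sum_{j=1}^LY_j(U)\Big).$$

**Lemma 1.** *Let $n\ge6k$. There is a number $\iota\gtrsim\Psi(L^{-1/2})$, independent of the chosen features, such that $|I_S(F)|=\iota$ whenever $S=\{x_{j,1},\dots,x_{j,k}\}$ or $S=\{y_{j,1},\dots,y_{j,k}\}$. If $S$ contains a feature that was not chosen, then $I_S(F)=0$.*

*Proof.* The last statement holds because then $\delta_SF\equiv0$. For the first, take $S=\{x_{1,1},\dots,x_{1,k}\}$ and let $T$ be the random context. Put $R=\sum_{j\ge2}Y_j(T)$, and let $K$ be the number of nonzero terms in this sum.

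For $j\ge2$, swapping $x_{j,1}$ with $y_{j,1}$ preserves the law of $T$, negates $Y_j$ and leaves the other crosses unchanged. So, conditionally on $K$ and on $T\cap\{y_{1,1},\dots,y_{1,k}\}$, the variable $R$ is a sum of $K$ independent fair signs. For such a sum and $\xi\in\{-1,0,1\}$,
$$\mathbb E\operatorname{sign}(\xi+R)=\kappa_K\,\xi,\qquad \kappa_K=2^{-K}\binom K{\lfloor K/2\rfloor}\ge\frac1{\sqrt{2(K+1)}} .$$
Apply this with $\xi=Y_1(T\cup V)$ for each $V\subseteq S$. Since $\delta_SY_1\equiv1$, we get $I_S(F)=\mathbb E\,\kappa_K$. Call this number $\iota$. The other blocks are symmetric, and the $y$-sets give $(-1)^k\iota$.

A cross is nonzero only if $T$ contains exactly one member of each of its $k$ pairs. Given $|T|=t$, this has probability $\lesssim(p_t(1-p_t))^k=v_t^2$. By Jensen's inequality,
$$\iota\gtrsim\sum_t\omega_t(1+Lv_t^2)^{-1/2}\gtrsim\Psi(L^{-1/2}).\qquad∎$$

### 4.2 The Cost of Each Index

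A *complete* explanation of order $k$ reports values for all nonempty $S$ with $|S|\le k$.

**Corollary 1.** *Fix $k$. There is $\varepsilon_0>0$ such that, for large $n$, the costs are as follows, up to factors depending only on $k$. The maximum norm column holds for $n^{-1/(4k)}\le\varepsilon\le\varepsilon_0$, and the Euclidean column for $1/n\le\varepsilon\le\varepsilon_0$.*

| Explanation | Maximum norm | Euclidean norm |
|---|---|---|
| Shapley values | $\varepsilon^{-2}\log n$ | $n\,\varepsilon^{-2}$ |
| Shapley-Taylor or Shapley interactions of order $k=2$ | $\varepsilon^{-2}\log^2(1/\varepsilon)\log n$ | $n^2\varepsilon^{-2}\log^2n$ |
| The same, of order $k\ge3$ | $\varepsilon^{-k}\log n$ | $n^{2k-2}\varepsilon^{-2}$ |
| Complete Shapley-Taylor, $k\ge2$ | $n^{k-1}$ | as for its top order |
| Banzhaf interactions of order $k$ | $\varepsilon^{-2}\log n$ | $n^k\varepsilon^{-2}$ |
| Complete Faith-Shap [24] of order $k$ | $\varepsilon^{-2}\log n$ | $n^k\varepsilon^{-2}$ |

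The proof is in Appendix A.2.

The Shapley-Taylor and Faith-Shap indices both satisfy linearity, dummy, symmetry and efficiency. The interaction distribution axiom of [4] singles out the first by pinning its lower-order terms to the empty context. The table gives the price of that axiom: at fixed accuracy, $n^{k-1}$ evaluations in place of $\log n$. From order three on, even the top-order Shapley-Taylor terms are polynomially more expensive than a complete Faith-Shap explanation, in $1/\varepsilon$ for the maximum norm and in $n$ for the Euclidean norm.

## 5 Applications

The estimator of Theorem 2 makes few queries, but it still writes down $\binom nk$ numbers. The selection step of [4] avoids this, at the risk of missing interactions. For example, if $F(U)=(-1)^{|U\cap\{1,2\}|}$, then every Shapley value is zero, while the pair $\{1,2\}$ has Shapley-Taylor index $4$. A different selection rule, in the spirit of Goldreich and Levin [8], is safe.

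Call a random set *$p$-biased* if it contains each eligible feature independently with probability $p$. Let $D_S(p)=\mathbb E\,\delta_SF(T)$ for a $p$-biased $T\subseteq N\setminus S$. Consider indices of the form
$$I_S(F)=\int_0^1\rho(p)D_S(p)\,dp,\qquad|\rho|\lesssim1. \tag{5}$$
The Taylor remainder formula of [4] puts the top order of the Shapley-Taylor index in this form, with $\rho=k(1-p)^{k-1}$. The Shapley interaction index has $\rho=1$. Each order of Faith-Shap qualifies by Lemma 2 in the appendix.

**Theorem 3.** *For an index (5) of fixed order $k$ and $0<\varepsilon<1$, error $\varepsilon$ in the maximum norm is attainable with $\operatorname{poly}(1/\varepsilon)\log n$ queries and $\operatorname{poly}(1/\varepsilon)\,n\log n$ operations. The output is zero except on the subsets of a set of $O(\varepsilon^{-k-2})$ features.*

The power of $1/\varepsilon$ in the query count is larger than in Theorem 2.

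*Proof.* Let $\hat F_p(R)$ be the $p$-biased Fourier coefficients of $F$ [22, Section 8.4]. They satisfy $\sum_R\hat F_p(R)^2\le1$ and $|\hat F_p(S)|=(p(1-p))^{k/2}|D_S(p)|$. Give feature $i$ the score
$$\zeta_i=\int_0^1\sum_{R\ni i}2^{-|R|}\hat F_p(R)^2\,dp .$$
Since $|R|\,2^{-|R|}\le1/2$, the scores sum to at most $1/2$.

Suppose $|I_S|>\varepsilon$. As $|D_S|\le2^k$, the values of $p$ with $p(1-p)<c\varepsilon$ contribute at most $\varepsilon/2$ to (5), for a small constant $c$. Hence $\int|\hat F_p(S)|\,dp\gtrsim\varepsilon^{1+k/2}$. By Cauchy–Schwarz, every $i\in S$ has $\zeta_i\ge\lambda:=c'\varepsilon^{k+2}$, for a constant $c'>0$.

To estimate the scores, draw $p$ uniformly, a uniform subset $V\subseteq N$, and a $p$-biased $U$. Obtain $U'$ by resampling the features outside $V$. Then
$$\mathbb E[F(U)F(U')\mid p,V]=\sum_{R\subseteq V}\hat F_p(R)^2,$$
so $F(U)F(U')(2\cdot\mathbf 1[i\in V]-1)$ has mean $\zeta_i$. By Hoeffding's inequality, $O(\lambda^{-2}\log n)$ such pairs estimate all scores to within $\lambda/3$ with probability $0.9$.

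Keep the features whose estimate is at least $2\lambda/3$. At most $3/(2\lambda)$ features are kept, and they include every member of every interaction larger than $\varepsilon$. Estimate each interaction among them by sampling the bounded variable $\rho(p)\delta_SF(T)$. This takes $\operatorname{poly}(1/\varepsilon)$ further queries in total. Report zero for all other sets. ∎

## Appendix

### A.1 Proof of Theorem 2

For $0\le h\le k$, let $q_{t,h}$ be the probability that a uniform set of size $t+h$ meets a fixed $k$-set in exactly $h$ features. Cancelling factorials gives
$$q_{t,h}=\binom kh\binom{n-k}t\Big/\binom n{t+h}\asymp p_t^h(1-p_t)^{k-h}.$$
In particular, $q_{t,h}\gtrsim v_t^2$ for every $h$. Also $q_{t,h}\asymp v_t^2$ for the choice $h=k$ when $p_t\le1/2$, and $h=0$ otherwise.

**Upper bounds.** Expanding the discrete derivative, with $U$ uniform among the sets that meet the stated conditions,
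$$I_S=\sum_t\omega_t\sum_{h=0}^k(-1)^{k-h}\binom kh\,\mathbb E\big[F(U)\ \big|\ |U|=t+h,\ |U\cap S|=h\big].$$
Given $\alpha\ge0$, let $\mathcal G=\{t:v_t\ge\alpha\}$ and $w=\sum_{t\in\mathcal G}\omega_t/v_t$. If $w=0$, output zero. Otherwise draw $t\in\mathcal G$ with probability $\omega_t/(v_tw)$, then $h$ uniformly from $\{0,\dots,k\}$, and then a uniform set $U$ of size $t+h$. From the single value $F(U)$, form for every $S$
$$X_S=(k+1)\,w\,v_t\,(-1)^{k-h}\binom kh\,\frac{\mathbf 1[|U\cap S|=h]}{q_{t,h}}\,F(U).$$
Output the average of $m$ independent copies.

The mean of $X_S$ is the part of $I_S$ with $t\in\mathcal G$, so the bias is at most $2^k\sum_{t\notin\mathcal G}\omega_t$. From $q_{t,h}\gtrsim v_t^2$ we get $\mathbb EX_S^2\lesssim w^2$ and $|X_S|\lesssim w/v_t$.

For (a), take $\alpha=\sqrt{\log n/m}$, so that $|X_S|\lesssim w/\alpha$. Apply Bernstein's inequality and a union bound over the $\binom nk$ sets. With probability at least $2/3$, every average is within
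$$O\Big(w\sqrt{\frac{\log n}m}+\frac w\alpha\cdot\frac{\log n}m\Big)=O(w\alpha)$$
of its mean. Since $\Psi(\alpha)=w\alpha+\sum_{t\notin\mathcal G}\omega_t$, the total error is $O(\Psi(\alpha))$.

For (b), take $\alpha=0$. The estimator is then unbiased, with mean squared error $O(n^kW^2/m)$, and Markov's inequality applies.

For signed weights, sample with $|\omega_t|$ and multiply $X_S$ by the sign of $\omega_t$. In all cases the failure probability can be lowered to any fixed constant by changing the implied constants.

**Lower bound in (a).** Let $L=\lceil20m/\log n\rceil$. For large $n$ we have $2kL\le n^{0.9}$. For each set $J$ of $2kL$ features, fix one majority of crosses $F_J$ built on $J$.

By Lemma 1, an estimate with error below $\iota/2$ reveals $J$: it is the union of the sets $S$ with $|\hat I_S|>\iota/2$. Each $F_J$ takes values in $\{-1,0,1\}$, so a deterministic $m$-query algorithm has at most $3^m$ possible outputs on these functions. It can therefore recover at most $3^m$ of the sets $J$. Their number is
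$$\binom n{2kL}\ge\Big(\frac n{2kL}\Big)^{2kL}\ge n^{0.2kL}\ge e^{4m}>\tfrac32\,3^m .$$
Averaging over the coins shows that no randomized algorithm succeeds with probability $2/3$ for every $J$. Hence $\operatorname{err}(m)\ge\iota/2\gtrsim\Psi(L^{-1/2})$. Finally, $L\le21m/\log n$, and $\Psi(c\alpha)\ge c\Psi(\alpha)$ for $0<c\le1$. So $\Psi(L^{-1/2})\gtrsim\Psi(\sqrt{\log n/m})$.

**Lower bound in (b).** Since $d=\binom nk\le m$, an isometry of $\mathbb R^d$ into $\mathbb R^{40m}$ is a $2m$-view. By Theorem 1(a), it suffices to prove
$$\operatorname{tail}_{2m}((\|a_U\|_2)_U)\gtrsim n^{k/2}W_B .$$
Fix $t$ with $B<t<n-k-B$. Choose $h\in\{0,k\}$ with $q_{t,h}\asymp v_t^2$, and put $j=t+h$. A column $a_U$ with $|U|=j$ has $\binom nkq_{t,h}$ entries of absolute value $\omega_t/\binom{n-k}t$. Therefore
$$\sum_{|U|=j}\|a_U\|_2\ \ge\ \binom nj\frac{\omega_t}{\binom{n-k}t}\sqrt{\binom nkq_{t,h}}\ =\ \omega_t\sqrt{\binom nk\Big/q_{t,h}}\ \gtrsim\ n^{k/2}\,\frac{\omega_t}{v_t}.$$
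We have $B<j<n-B$, so for large $n$ there are at least $\binom n{B+1}\ge4m$ sets of size $j$. Their columns all have the same length. Deleting any $2m$ columns thus leaves at least half of the sum for each such $j$. Each $j$ arises from at most two values of $t$, and summing over $t$ completes the proof. ∎

### A.2 Proof of Corollary 1

**Shapley-Taylor and Shapley interactions.** The closed forms in [4, 9] give, respectively,
$$\omega_t=\frac kn\binom{n-k}t\Big/\binom{n-1}t\asymp\frac{(1-p_t)^{k-1}}n\qquad\text{and}\qquad\omega_t=\frac1{n-k+1}.$$
For $k=1$ both are the Shapley value. In either case the terms with $p_t\le1/2$ determine the order of each sum. These terms have $\omega_t\asymp1/n$ and $v_t\asymp((t+1)/n)^{k/2}$. For $n^{-1/2}\le\alpha\le1$ we obtain:

| | $k=1$ | $k=2$ | $k\ge3$ |
|---|---|---|---|
| $\Psi(\alpha)$ | $\alpha$ | $\alpha\log(2/\alpha)$ | $\alpha^{2/k}$ |
| $W$ and $W_B$ | $1$ | $\log n$ | $n^{k/2-1}$ |

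Solving for $m$ in Theorem 2 gives the first three rows of the corollary. In the stated ranges of $\varepsilon$, the resulting budgets lie in the ranges required by the theorem, with $B=2k+3$.

**Complete Shapley-Taylor.** The terms with $|S|<k$ equal $\delta_SF(\emptyset)$, so $O(n^{k-1})$ queries give them exactly. This dominates the top-order cost in the maximum norm and is dominated by it in the Euclidean norm.

Conversely, let $F$ take independent random signs on the sets of size $k-1$ and vanish elsewhere. Then $I_S=F(S)$ for $|S|=k-1$. An algorithm with fewer than $\binom n{k-1}$ queries misses one of these signs, and estimates it with error below $1$ with probability at most $1/2$.

**Banzhaf interactions.** Here $\omega$ is binomial with parameter $1/2$. All but an exponentially small part of its mass has $1/4\le p_t\le3/4$. So $W\asymp W_B\asymp1$ and $\Psi(\alpha)\asymp\alpha$ for $\alpha\le1$, and Theorem 2 applies.

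**Complete Faith-Shap.** Let $u_R(U)=\mathbf 1[R\subseteq U]$, and let $1\le s=|S|\le k$. The closed form of Tsai, Yeh and Ravikumar [24] says that the index is linear and takes the following values on $u_R$. It is $1$ if $R=S$. If $S\subseteq R$ and $\tau=|R|>k$, it is
$$(-1)^{k-s}\frac s{k+s}\binom ks\binom{\tau-1}k\Big/\binom{\tau+k-1}{k+s}.$$
In all other cases it is $0$.

**Lemma 2.** *The order-$s$ part of Faith-Shap equals $\int_0^1\rho_s(p)D_S(p)\,dp$, where $|\rho_s(p)|\lesssim(p(1-p))^{s-1}$. The function $\rho_k$ is the Beta$(k,k)$ density.*

*Proof.* For every $R\supseteq S$, including those with $\tau\le k$, the values above are given by one rational function:
$$c_s(\tau)=\frac{(-1)^{k-s}(k+s-1)!}{(s-1)!\,(k-s)!}\cdot\frac{\prod_{i=s+1}^k(\tau-i)}{\prod_{i=0}^{k-1}(\tau+i)} .$$
By partial fractions, $c_s(\tau)=\int_0^1p^{\tau-1}f_s(p)\,dp$ for a polynomial $f_s$ of degree at most $k-1$. If $f_s$ vanishes to exact order $j$ at $p=1$, this integral has exact order $\tau^{-j-1}$ as $\tau\to\infty$. Since $c_s(\tau)=O(\tau^{-s})$, we get $j\ge s-1$.

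Put $\rho_s=p^{s-1}f_s$, which satisfies the stated bound. For $F=u_R$ we have $D_S(p)=p^{\tau-s}$ if $S\subseteq R$, and $D_S=0$ otherwise. So the integral formula holds on the basis $(u_R)$, and hence for all $F$. When $s=k$, the degree bound forces $f_k$ to be a multiple of $(1-p)^{k-1}$, and $\int\rho_k=c_k(k)=1$. ∎

By Lemma 2, the order-$s$ part has the signed weights
$$\omega_t=\binom{n-s}t\int_0^1\rho_s(p)\,p^t(1-p)^{n-s-t}\,dp .$$
Define $p_t$ and $v_t$ with $s$ in place of $k$. The Beta integral gives $|\omega_t|\lesssim(p_t(1-p_t))^{s-1}/n$. Hence
$$W\lesssim\frac1n\sum_t\big(p_t(1-p_t)\big)^{s/2-1}\lesssim1,\qquad\Psi(\alpha)\le W\alpha\lesssim\alpha .$$
Running the estimator of Theorem 2 once for each $s\le k$ gives both upper bounds.

The top order is a probabilistic index with $\omega_t\asymp(p_t(1-p_t))^{k-1}/n$. It has $W_B\asymp1$ and $\Psi(\alpha)\asymp\alpha$ for $\alpha\le1$, so Theorem 2 gives the matching lower bounds. ∎
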